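\documentclass[prl,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KR}{\text{KR}}
\newcommand{\GR}{\text{GR}}
\newcommand{\FP}{\text{FP}}
\newcommand{\bulk}{\text{bulk}}
\begin{document}

\title{Locally Localized Gravity with All Its Modes: vDVZ Continuity without an Extra Vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An AdS$_d$ Karch-Randall brane in AdS$_{d+1}$ carries a graviton of small mass $m_0$. Geng, Merz and Randall showed that the one-loop partition function of this single mode tends to that of a massless graviton and a massive vector. They concluded that the limit has more degrees of freedom than the Randall-Sundrum II model. In this letter we compute the one-loop partition function of the entire theory, including all Kaluza-Klein gravitons and the brane-bending scalar, for every $d\geq3$, every subcritical tension and every stable Einstein metric on the brane. It is the product of three factors: the bulk graviton with no brane, a strictly massless $d$-dimensional graviton, and a determinant built from the scalar Green function of the sphere $S^d$. We prove that, up to local terms, the last factor is $1+O(m_0^2)$, and we find the coefficient. No vector is left over, because the bulk graviton contains it even without a brane. The flat limit is the Randall-Sundrum II determinant. Finally, we show that every interaction vertex at fixed Kaluza-Klein levels has a massless limit, in which the vector interacts as a component of the bulk graviton.
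\end{abstract}
\maketitle

\section{Introduction}

The Karch-Randall (KR) braneworld localizes gravity on an AdS$_d$ brane without a massless graviton \cite{KR}. Its lightest Kaluza-Klein (KK) mode has a mass $m_0$ that vanishes, in units of the brane curvature, as the tension becomes critical \cite{mass}. In flat space such a limit would have the van Dam-Veltman-Zakharov (vDVZ) discontinuity \cite{vDVZ}, but in AdS the tree-level exchange is continuous \cite{tree}. Holography attributes the mass to a Higgs mechanism whose Goldstone vector is supplied by a conformal field theory (CFT) \cite{Higgs}. In string embeddings this vector has been identified with a component of the stress tensor \cite{BL}.

Loops are more delicate. Ref.~\cite{DDLS} found that the determinant of a Fierz-Pauli field on an Einstein space does not tend to that of a massless graviton, and left the braneworld case open. Ref.~\cite{KKR} argued from bulk locality that the KR theory should be continuous. Recently Geng, Merz and Randall \cite{GMR} put the lightest mode in St\"uckelberg form (see also \cite{Geng}). They showed that its partition function on AdS$_d$ tends to that of a massless graviton and a massive vector, and they took this vector to distinguish the limit from the Randall-Sundrum II (RS II) model \cite{RS}.

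Two questions remain. One is whether continuity holds for the whole theory. There are infinitely many KK gravitons, all their masses depend on the tension, and their sum is ultraviolet divergent. There is also a brane-bending scalar \cite{radion,Izumi}, which is absent from \cite{GMR}. The other question is whether the vector is really extra. A theory with a strictly massless brane graviton still has a bulk, whose modes must be counted in the comparison.

In this letter we answer both by showing that
\begin{equation}
Z_{\KR}=Z_{\bulk}\,Z_{\GR}\left[\frac{\det\mathcal G_\epsilon(\Delta_1)}{\det\mathcal G_\epsilon(\Delta_2)}\right]^{1/2}.\label{main}
\end{equation}
Here $Z_{\bulk}$ is the one-loop partition function of the $(d+1)$-dimensional graviton with no brane, and $Z_{\GR}$ is that of $d$-dimensional Einstein gravity. The operators $\Delta_{1,2}$ are Laplacians on the brane, and $\mathcal G_\epsilon(\lambda)$ is the Green function of $-\nabla^2+\lambda$ on the unit sphere $S^d$ at a distance $\epsilon$ fixed by the tension. We prove that the last factor disappears in the massless limit, up to local terms, with the full tower summed. We then show that the interaction vertices are continuous as well.

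Several of our tools are borrowed. The factorization of KK wave equations and the associated Feynman gauge are known for flat branes \cite{Lim}. Graviton loops have been studied for flat branes \cite{GPT}, in a general formal framework \cite{Barvinsky}, and for an AdS$_3$ bulk, which has no KK gravitons \cite{Suzuki}. The relation between small holes, capacity and eigenvalue shifts is classical \cite{holes}. The derivations are given in the Supplemental Material.

\section{Covariant Reduction of the Full Theory}

Let $d\geq3$ and set the bulk AdS length to one. The action is
\begin{equation}
\kappa^2S=\int\!\sqrt{-g}\,\big[R+d(d-1)\big]+2\int_B\!\sqrt{-g_B}\,(K-T),
\end{equation}
with $\kappa^2=16\pi G$. For the tension $T=(d-1)\cos\epsilon$, $0<\epsilon<\pi$, it has the solutions
\begin{equation}
ds^2=a^2\big(d\theta^2+\bar g_{ab}dx^adx^b\big),\qquad a=\frac1{\sin\theta},
\end{equation}
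on $0<\theta<\theta_B=\pi-\epsilon$. The asymptotic boundary is at $\theta=0$ and the brane is at $\theta_B$. The metric $\bar g$ on the slice $\Sigma$ is any solution of $\bar R_{ab}=-(d-1)\bar g_{ab}$. The massless limit is $\epsilon\to0$ at fixed $\kappa$ and $\bar g$. By the \emph{brane-free theory} we mean the same bulk action on $0<\theta<\pi$, with normalizable fluctuations at both ends.

We keep the brane at $\theta_B$ and write a general metric as
\begin{equation}
\begin{split}
ds^2=a^2\big[&e^{-2(d-2)\sigma}d\theta^2\\
&+e^{2\sigma}\gamma_{ab}(dx^a+A^ad\theta)(dx^b+A^bd\theta)\big].
\end{split}
\end{equation}
Let a prime denote $\partial_\theta$, let $H=a'/a=-\cot\theta$, and define $[M]=(\tr M)^2-\tr M^2$ for a matrix $M$. The action, boundary terms included, is then
\begin{equation}
\begin{split}
\kappa^2S=\int a^{d-1}d\theta\int_\Sigma&\sqrt{-\gamma}\,\Big\{R[\gamma]+U+e^{2(d-1)\sigma}[E]\\
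&-(d-1)(d-2)(\partial\sigma)^2\Big\},
\end{split}\label{exact}
\end{equation}
where $U=d(d-1)e^{2\sigma}-2(d-1)e^{d\sigma}$ and
\begin{equation}
\begin{split}
E^a{}_b={}&\tfrac12\gamma^{ac}(\gamma'_{cb}-\mathcal L_A\gamma_{cb})\\
&+\big(\sigma'-A\cdot\partial\sigma+H-He^{-(d-2)\sigma}\big)\delta^a_b .
\end{split}\label{E}
\end{equation}

Now put $\gamma=\bar g+\kappa h$ and rescale $A$ and $\sigma$ by $\kappa$. With the measure $a^{d-1}d\theta$ we have two adjoint pairs,
\begin{equation}
\begin{aligned}
P&=\partial_\theta, & P^\dagger&=-\partial_\theta-(d-1)H,\\
Q&=\partial_\theta+H, & Q^\dagger&=-\partial_\theta-(d-2)H,
\end{aligned}
\end{equation}
which obey $Q^\dagger Q=PP^\dagger+d-2$. The linear part of $E_{ab}/\kappa$ is $\frac12Ph_{ab}-\nabla_{(a}A_{b)}-\bar g_{ab}Q^\dagger\sigma$, where $\nabla$ is the connection of $\bar g$.

All the mode functions follow from one problem,
\begin{equation}
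-\frac{(\sin^{d-1}\!\theta\;u_n')'}{\sin^{d-1}\theta}=m_n^2u_n,\qquad u_n(\theta_B)=0,\label{sphere}
\end{equation}
with $u_n$ regular at $\theta=0$, $\int\sin^{d-1}\!\theta\,u_n^2\,d\theta=1$ and $n\geq0$. Thus \emph{the KK masses are the rotationally symmetric Dirichlet eigenvalues of $S^d$ with a cap of radius $\epsilon$ removed}. Setting $\mu_n^2=m_n^2+d-2$ and
\begin{equation}
g_n=\sin^{d-1}\!\theta\,u_n,\quad f_n=\frac{P^\dagger g_n}{m_n},\quad k_n=\frac{Qg_n}{\mu_n},
\end{equation}
we have the complete orthonormal expansions
\begin{equation}
h=\sum h_nf_n,\quad A=\sum A_ng_n,\quad\sigma=\phi k_*+\sum\sigma_nk_n,
\end{equation}
where $k_*\propto\sin^{d-2}\theta$. The quadratic Lagrangian on $\Sigma$ becomes $(d-1)(d-2)\phi(\Box-d)\phi+\sum_nL_n$, with
\begin{equation}
\begin{split}
L_n={}&L_{\text{EH}}[h_n]+(d-1)(d-2)\sigma_n(\Box-d)\sigma_n\\
&+\big[\tfrac12m_nh_{n\,ab}-\nabla_{(a}A_{n\,b)}-\mu_n\sigma_n\bar g_{ab}\big].
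\end{split}\label{Ln}
\end{equation}
Here $L_{\text{EH}}$ is the linearized Einstein-Hilbert Lagrangian, and the last bracket is the quadratic form $[M]$. In the gauge $A_n=\sigma_n=0$, $L_n$ describes a Fierz-Pauli field of mass $m_n$. In the gauge $\sigma_0=0$, $L_0$ is the St\"uckelberg Lagrangian of \cite{GMR}, whose rescaled vector is our $A_0$. The scalar $\phi$ is the brane-bending mode. It is proportional to the normal Wilson line of \cite{GMR} evaluated on the brane, and it is gauge invariant.

In the brane-free theory the cap is absent and the eigenvalues are $\bar m_n^2=n(n+d-1)$. The lowest eigenfunction is constant, so $P^\dagger g_0=0$ and there is no field $h_0$. The fields $A_0$ and $\sigma_0$ are still there, however. In the gauge $\sigma_0=0$ they have the Proca Lagrangian
\begin{equation}
L_0^{\bulk}=-\nabla_{[a}A_{0\,b]}\nabla^{[a}A_0^{b]}-(d-1)A_0^2 .\label{proca}
\end{equation}
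This is the vector found in \cite{GMR}. As $\epsilon\to0$ the profile $f_0$ concentrates on the brane, whereas $g_0$ tends to a multiple of $\sin^{d-1}\theta$, which is peaked in the middle of the bulk.

\section{One-loop Partition Functions}

We continue $\Sigma$ to Euclidean signature and let $\Delta=\Delta_L+2(d-1)$, where $\Delta_L$ is the Lichnerowicz operator. We write $\Delta_0,\Delta_1,\Delta_2$ for its restrictions to scalars, vectors and traceless symmetric tensors. We assume that $\Sigma$ is complete, has bounded curvature and is stable, meaning that $\Delta_2$ has a positive lower bound. This holds for every hyperbolic manifold, where $\Delta_2\geq d-2$. If $\Sigma$ is noncompact, traces are integrated over a fixed compact region.

As in \cite{DDLS,GMR}, we drop ultralocal Jacobians and constant phases. All determinants are defined with a common proper-time cutoff,
\begin{equation}
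\Gamma=-\ln Z=-\frac12\int_\delta^\infty\frac{dt}t\,Y(t).
\end{equation}
Let $Y_s=\Tr e^{-t\Delta_s}$ and $Y_{\FP}=Y_2-Y_1$. The Gaussian integrals give
\begin{align}
Y_{\KR}&=e^{(d-2)t}Y_0+Y_{\FP}\sum_{n\geq0}e^{-tm_n^2},\label{YKR}\\
Y_{\bulk}&=e^{(d-2)t}Y_0+(Y_1-Y_0)+Y_{\FP}\sum_{n\geq1}e^{-t\bar m_n^2},\\
Y_{\GR}&=Y_2-2Y_1+Y_0 .\label{YGR}
\end{align}
The partition function of \cite{GMR} is the $n=0$ term of Eq.~(\ref{YKR}) for $\Sigma=\text{AdS}_d$. Subtracting, we find at every tension
\begin{equation}
Y_{\KR}=Y_{\bulk}+Y_{\GR}-D_\epsilon\,Y_{\FP},\label{identity}
\end{equation}
where $D_\epsilon(t)=\sum_{n\geq0}\big(e^{-t\bar m_n^2}-e^{-tm_n^2}\big)$. The Laplace transform of $D_\epsilon$ is $-\partial_\lambda\ln\mathcal G_\epsilon(\lambda)$, so Eq.~(\ref{identity}) is the regulated form of Eq.~(\ref{main}).

To take the limit we need control of $D_\epsilon$ at all proper times. Let $\Omega_k$ be the volume of $S^k$, let $N_n$ be the number of spherical harmonics of degree $n$ on $S^d$, and set
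\begin{equation}
\eta=(d-2)\frac{\Omega_{d-1}}{\Omega_d}\epsilon^{d-2},\qquad\Theta(t)=\sum_nN_ne^{-t\bar m_n^2}.
\end{equation}
We prove that for all $t>0$ and $\epsilon\leq\pi/4$,
\begin{equation}
0<D_\epsilon(t)\leq C\eta\,t\,\Theta(t),\qquad\lim_{\epsilon\to0}\frac{D_\epsilon(t)}\eta=t\,\Theta(t),\label{key}
\end{equation}
where $C$ depends only on $d$. For individual modes this gives $m_n^2-\bar m_n^2\simeq N_n\eta$. In particular $m_0^2\simeq\eta$, which for $d=4$ is the known value $3\epsilon^2/2$ \cite{mass,KS}.

The first consequence is that $Y_{\KR}-Y_{\bulk}\to Y_{\GR}$ for every $t>0$. This removes the discontinuity of \cite{DDLS}. In $d=4$, with $\bar R_{ab}=\Lambda\bar g_{ab}$, that paper found the heat-kernel coefficient $200\bar R_{abcd}^2-1740\Lambda^2$ for a graviton of vanishing mass, in units of $1/[180(4\pi)^2]$. The vector (\ref{proca}) contributes $-12\bar R_{abcd}^2+348\Lambda^2$ and belongs to $Y_{\bulk}$. The difference is the massless value $212\bar R_{abcd}^2-2088\Lambda^2$ \cite{CD}.

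The second consequence concerns the effective action with the cutoff removed. Write
\begin{equation}
Y_{\FP}(t)=e^{-t}\sum_{j=0}^{d-1}b_jt^{j-d/2}+r(t),\label{split}
\end{equation}
with $r=O(t^{d/2})$ at small $t$. Each $b_j$ is the integral of a curvature polynomial with at most $2j$ derivatives. Then
\begin{gather}
\Gamma_{\KR}=\Gamma_{\bulk}+\Gamma_{\GR}+\sum_{j=0}^{d-1}c_jb_j+\mathcal R_\epsilon,\label{Gamma}\\
\lim_{\delta\to0}\mathcal R_\epsilon=\frac{m_0^2}2\int_0^\infty dt\,r(t)\,\Theta(t)+o(m_0^2).\label{rem}
\end{gather}
The numbers $c_j$ do not depend on $\Sigma$. Those with $2j\leq d+1$ are ultraviolet divergences, to be cancelled by local counterterms. The others are finite as $\delta\to0$ and vanish with $\epsilon$. The nonlocal part of the effective action is therefore continuous. Every KK level enters Eq.~(\ref{rem}) through $\Theta$, so the lightest mode alone does not give even the leading correction.

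The thermal partition function on global AdS$_d$ has no ambiguity from local terms. Put $q=e^{-\beta}$ and $\ln Z=\sum_{k\geq1}z(k\beta)/k$, where $z$ counts one-particle states. Let $\mathcal N=(d+1)(d-2)/2$, and let $\omega_n$ be the larger root of $\omega(\omega-d+1)=m_n^2$. The standard characters \cite{GPP} give
\begin{align}
(1-q)^{d-1}z_{\KR}&=q^d+\mathcal N\sum_nq^{\omega_n},\label{zKR}\\
(1-q)^{d-1}z_{\bulk}&=q^d+(d-1)q^d+\frac{\mathcal Nq^d}{1-q},\label{zb}\\
(1-q)^{d-1}z_{\GR}&=\mathcal Nq^{d-1}-(d-1)q^d.\label{zGR}
\end{align}
As a check, Eq.~(\ref{zb}) sums to
\begin{equation}
z_{\bulk}=\frac{\frac12(d+2)(d-1)q^d-d\,q^{d+1}}{(1-q)^d},
\end{equation}
the known character of the AdS$_{d+1}$ graviton. Both the scalar and the vector are needed for this agreement.

Enlarging the domain in Eq.~(\ref{sphere}) lowers every eigenvalue. Hence $Z_{\KR}$ increases strictly with the tension, and $Z_{\KR}<Z_{\bulk}Z_{\GR}$. The bound is approached as
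\begin{equation}
\ln\frac{Z_{\KR}}{Z_{\bulk}Z_{\GR}}\simeq-\frac{\mathcal N\,m_0^2\,\beta}{d-1}\sum_{k\geq1}\Big(2\sinh\frac{k\beta}2\Big)^{2-2d}.\label{thermal}
\end{equation}
Because the bound (\ref{key}) is uniform, we can also count degrees of freedom for $\epsilon\ll\beta\ll1$. In this range the proper temperature on the brane lies above the brane curvature scale and below the bulk one. We find
\begin{equation}
\ln\frac{Z_{\KR}}{Z_{\bulk}}=\frac{\zeta(d)}{\beta^{d-1}}\left(\frac{d(d-3)}2+O(\beta)+O\Big(\frac{\epsilon^{d-2}}{\beta^{d-2}}\Big)\right).\label{count}
\end{equation}
Each polarization contributes $\zeta(d)\beta^{1-d}$, so in $d=4$ the brane adds two degrees of freedom to the bulk, not five. Moreover, at fixed proper momentum on the brane, the $\epsilon\to0$ limit of Eq.~(\ref{main}) is precisely the RS II determinant.

\section{Massless Limit of the Interactions}

Continuity of a determinant does not exclude inverse powers of $m_0$ in higher-order diagrams. Refs.~\cite{KKR,GMR} argued against such terms from bulk symmetry. With Eq.~(\ref{exact}) the question can be settled directly at fixed KK levels.

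In Feynman gauge the propagators at level $n$ are $(\Delta+m_n^2)^{-1}$ times constant index structures, so they are regular at $m_0=0$. A vertex with $p\geq3$ legs is a sum of $\epsilon$-independent local structures on $\Sigma$, each multiplied by $\kappa^{p-2}$ and an overlap integral over $\theta$. Call $h_0$ and its vector ghosts the \emph{light} fields. For every $p$ and every choice of KK levels we prove two statements.

(i) An overlap with no light leg converges to the corresponding overlap of the brane-free theory. In this limit $(A_0,\sigma_0)$ becomes the Proca field (\ref{proca}).

(ii) An overlap with at least one light leg is $O(m_0)$.

It follows that the integrand of every Feynman diagram with fixed KK labels converges, at any loop order. The limiting Feynman rules are those of a free massless graviton and of interacting brane-free gravity. An interacting vector is expected from the AdS decoupling limit of massive gravity \cite{dRHJ}, and statement (i) identifies its interactions in the KR theory. The vector never appears in the induced metric, so it has no direct coupling to brane matter. It couples to the KK tower and to $\phi$ exactly as the bulk Einstein action prescribes.

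\section{Conclusions}

We have computed the one-loop partition function of the full KR theory and shown that its massless limit is a massless graviton together with the brane-free bulk. The vector of \cite{GMR} does survive the limit, as the Higgs mechanism requires. It is the mode that completes the remaining KK tower and the brane-bending scalar into the bulk graviton. In holographic language, Eq.~(\ref{zb}) decomposes the CFT stress tensor into $T_{\perp\perp}$, $T_{\perp a}$ and a spin-two tower, and the vector is $T_{\perp a}$, as anticipated in \cite{BL}. It is therefore part of the CFT that RS II also contains, and it adds nothing to the one-loop free energy of that model.

Our results have two limitations. The backgrounds are warped products over an Einstein slice. Beyond one loop we control each diagram at fixed KK labels, but not the infinite sums over internal labels.

\pagebreak
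\widetext
\begin{center}\textbf{\large Supplemental Material}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

Below, $C$ and $c$ denote positive constants that are independent of $\epsilon$, $t$ and $\theta$. All estimates are for $\epsilon\leq\pi/4$.

\section{Derivation of the One-loop Partition Function}

\subsection{The Action and Its Modes}

Set $\alpha=e^{-(d-2)\sigma}$, $\hat\gamma=e^{2\sigma}\gamma$ and $\hat E=\frac12\hat\gamma^{-1}(\partial_\theta-\mathcal L_A)\hat\gamma$. A surface of constant $\theta$ has extrinsic curvature $(H+\hat E)/(a\alpha)$, where $H$ multiplies the unit matrix. By the Gauss-Codazzi relation, the bulk and Gibbons-Hawking terms combine into the Lagrangian
\begin{equation}
a^{d-1}\sqrt{-\hat\gamma}\,\Big\{\alpha\big(\hat R+d(d-1)a^2\big)+\alpha^{-1}[H+\hat E]\Big\}.
\end{equation}
Since $T=(d-1)H/a$ at $\theta_B$, the tension term is the $\theta$ integral of $-2(d-1)\partial_\theta(a^{d-1}H\sqrt{-\hat\gamma})$. The lower end of this integral supplies the volume counterterm at the asymptotic boundary. Using $H'=a^2=1+H^2$ and dropping a divergence on $\Sigma$, the integrand is $-2(d-1)a^{d-1}\sqrt{-\hat\gamma}\,(1+dH^2+H\tr\hat E)$. We add it and complete the square with $[M-y]=[M]-2(d-1)y\tr M+d(d-1)y^2$, obtaining
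\begin{equation}
a^{d-1}\sqrt{-\hat\gamma}\,\Big\{\alpha\big(\hat R+d(d-1)\big)-2(d-1)+\alpha^{-1}[\hat E+(1-\alpha)H]\Big\}.
\end{equation}
The Weyl rescaling $\hat\gamma=e^{2\sigma}\gamma$ now gives Eq.~(\ref{exact}). Its potential is $U=(d-1)(d-2)(1-d\sigma^2)+O(\sigma^3)$.

The gauge transformations are generated by $\xi^a\partial_a+\chi\partial_\theta$, with $\chi=0$ on the brane. Before the rescaling by $\kappa$ they read
\begin{equation}
\begin{aligned}
\delta\gamma_{ab}&=\mathcal L_\xi\gamma_{ab}+\chi\gamma'_{ab}+2A^c\gamma_{c(a}\partial_{b)}\chi-\tfrac2{d-2}(P^\dagger\chi+A\cdot\partial\chi)\gamma_{ab},\\
\delta A^a&=P\xi^a+\mathcal L_\xi A^a+(\chi A^a)'+\big(e^{-2(d-1)\sigma}\gamma^{ab}-A^aA^b\big)\partial_b\chi,\\
\delta\sigma&=\xi\cdot\partial\sigma+\chi\sigma'-\tfrac1{d-2}(Q\chi-A\cdot\partial\chi).
\end{aligned}\label{gauge}
\end{equation}

The map $u\mapsto g=\sin^{d-1}\!\theta\,u$ is unitary from $L^2(\sin^{d-1}\!\theta\,d\theta)$ to $L^2(a^{d-1}d\theta)$, and $P^\dagger g=-\sin^{d-1}\!\theta\,u'$. So Eq.~(\ref{sphere}) says $PP^\dagger g_n=m_n^2g_n$, and the $g_n$ form an orthonormal basis. It follows that
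\begin{equation}
Pf_n=m_ng_n,\qquad Q^\dagger k_n=\mu_ng_n,\qquad Q^\dagger k_*=0 .\label{ladder}
\end{equation}
Near $\theta=0$ we have $f_n=O(\theta^d)$, $g_n=O(\theta^{d-1})$ and $k_n,k_*=O(\theta^{d-2})$. At the brane $g_n=0$. No boundary terms therefore arise on integrating by parts, and both $\{f_n\}$ and $\{k_*,k_n\}$ are orthonormal.

These sets are also complete. The span of the $g_n$ is dense in the form domain of $PP^\dagger$, which contains all test functions on $(0,\theta_B)$. A function orthogonal to every $P^\dagger g_n$ thus solves $Pf=0$. It is constant, and it vanishes because constants are not normalizable. Likewise a function orthogonal to every $Qg_n$ solves $Q^\dagger k=0$ and is a multiple of $k_*$. This last function is normalizable because $\int\sin^{d-3}\!\theta\,d\theta<\infty$.

Inserting Eq.~(\ref{ladder}) in the quadratic action gives Eq.~(\ref{Ln}). We expand $\xi$ in the $f_n$ and $\chi$ in the $g_n$. The linearized transformations are then $\delta\phi=0$ and
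\begin{equation}
\delta h_{n\,ab}=2\nabla_{(a}\xi_{n\,b)}-\frac{2m_n}{d-2}\chi_n\bar g_{ab},\qquad\delta A_{n\,a}=m_n\xi_{n\,a}+\nabla_a\chi_n,\qquad\delta\sigma_n=-\frac{\mu_n}{d-2}\chi_n .\label{lingauge}
\end{equation}
The same arguments apply on $(0,\pi)$, except that $f_0$, $h_0$ and $\xi_0$ are absent there.

\subsection{Massive Levels}

We drop the label $n$, write $h$ for the trace, and let $F_a=\nabla^bh_{ab}-\frac12\nabla_ah$. On an Einstein background, up to total derivatives,
\begin{equation}
L_{\text{EH}}=-\tfrac14h^{ab}\Delta\big(h_{ab}-\tfrac12\bar g_{ab}h\big)+\tfrac12F_aF^a,\qquad\big[\nabla_{(a}A_{b)}\big]=-\tfrac12A^a\Delta A_a+\tfrac12(\nabla\cdot A)^2 .
\end{equation}
The other terms in the last bracket of Eq.~(\ref{Ln}) are
\begin{equation}
\tfrac14m^2(h^2-h_{ab}h^{ab})+d(d-1)\mu^2\sigma^2-m\big(A\cdot F+\tfrac12h\nabla\cdot A\big)-(d-1)m\mu\,h\sigma+2(d-1)\mu\,\sigma\nabla\cdot A .
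\end{equation}
We add $-\frac12\mathcal F_a\mathcal F^a-\frac12\mathcal F^2$, with the gauge functions
\begin{equation}
\mathcal F_a=F_a-mA_a,\qquad\mathcal F=\nabla\cdot A-\tfrac12mh+2(d-1)\mu\sigma .\label{gf}
\end{equation}
All mixed terms cancel. Using $\mu^2=m^2+d-2$, we are left with
\begin{equation}
-\tfrac14h^{ab}(\Delta+m^2)\big(h_{ab}-\tfrac12\bar g_{ab}h\big)-\tfrac12A^a(\Delta+m^2)A_a-(d-1)(d-2)\sigma(\Delta+m^2)\sigma .
\end{equation}
Under Eq.~(\ref{lingauge}) the gauge functions vary as $\delta\mathcal F_a=-(\Delta+m^2)\xi_a$ and $\delta\mathcal F=-(\Delta+m^2)\chi$. The trace $h$ is integrated along the usual rotated contour. The fields $h_{ab}$, $A_a$, $\sigma$ and the two ghost pairs then contribute
\begin{equation}
e^{-tm^2}\big\{(Y_2+Y_0)+Y_1+Y_0-2Y_1-2Y_0\big\}=e^{-tm^2}Y_{\FP}.
\end{equation}
The kinetic operator of $\phi$ is $-\Box+d=\Delta_0-(d-2)$. This proves Eq.~(\ref{YKR}).

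\subsection{Massless Levels}

At $m=0$ the gauge-fixed system splits in two. The fields $(h,\xi)$ describe Einstein gravity in de Donder gauge and give $Y_2+Y_0-2Y_1$, which is Eq.~(\ref{YGR}). The fields $(A,\sigma,\chi)$ give $Y_1-Y_0$. Level zero of the brane-free theory contains only the second set, which proves the formula for $Y_{\bulk}$. Since $(Y_2-Y_1)-(Y_1-Y_0)=Y_{\GR}$, Eq.~(\ref{identity}) follows.

\subsection{Summing the Tower}

\emph{A first bound.} Domain monotonicity gives $m_n^2>\bar m_n^2$. Put $\psi=\sin^{(d-1)/2}\!\theta\,u$ and $\nu_n^2=m_n^2+(d-1)^2/4$. Then Eq.~(\ref{sphere}) becomes
\begin{equation}
-\psi''+\frac{(d-1)(d-3)}{4\sin^2\theta}\psi=\nu_n^2\psi .
\end{equation}
Rescale $\theta=vx$ with $v=\theta_B/\pi$. Concavity gives $\sin(vx)\geq v\sin x$ on $(0,\pi)$, so the min-max principle yields $\nu_n\leq\big(n+\frac{d-1}2\big)/v$. Next note that
\begin{equation}
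\frac{D_\epsilon(t)}t=\sum_n\int_{\bar m_n^2}^{m_n^2}e^{-tx}dx .\label{mono}
\end{equation}
Hence $D_\epsilon(t)/t$ is positive and decreasing in $t$, and
\begin{equation}
D_\epsilon(t)\leq(v^{-2}-1)\,t\sum_n\Big(n+\frac{d-1}2\Big)^2e^{-t\bar m_n^2}\leq C\epsilon\,(t^{-1/2}+t).\label{crude}
\end{equation}

\emph{The Green function.} On the unit sphere \cite{Camporesi},
\begin{equation}
\mathcal G_\epsilon(\lambda)=\frac{\Gamma(s_+)\Gamma(s_-)}{(4\pi)^{d/2}\Gamma(d/2)}\;{}_2F_1\Big(s_+,s_-;\frac d2;\cos^2\frac\epsilon2\Big),\qquad s_\pm=\frac{d-1}2\pm\sqrt{\frac{(d-1)^2}4-\lambda}.
\end{equation}
The hypergeometric factor is the regular solution of Eq.~(\ref{sphere}) with $m^2=-\lambda$, evaluated at $\theta_B$. It is an entire function of $\lambda$ of order $1/2$, with simple zeros at $-m_n^2$. The function $1/(\Gamma(s_+)\Gamma(s_-))$ is also entire of order $1/2$, with simple zeros at $-\bar m_n^2$. Hadamard's factorization theorem gives, for $\lambda>0$,
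\begin{equation}
-\partial_\lambda\ln\mathcal G_\epsilon(\lambda)=\sum_n\Big(\frac1{\lambda+\bar m_n^2}-\frac1{\lambda+m_n^2}\Big)=\int_0^\infty e^{-\lambda t}D_\epsilon(t)\,dt .\label{laplace}
\end{equation}
Thus $\int_0^\infty(dt/t)\,e^{-\lambda t}D_\epsilon$ equals $\ln\mathcal G_\epsilon(\lambda)$ up to a $\lambda$-independent divergence. This is the meaning of Eq.~(\ref{main}).

Let $p_t(\epsilon)$ be the heat kernel of $S^d$ at distance $\epsilon$, whose Laplace transform is $\mathcal G_\epsilon$. Multiplying Eq.~(\ref{laplace}) by $\mathcal G_\epsilon$ and inverting the transform, we get
\begin{equation}
t\,p_t(\epsilon)=\int_0^tD_\epsilon(t-s)\,p_s(\epsilon)\,ds .\label{conv}
\end{equation}
We use three facts about $p_t$. First, $p_t(\epsilon)\leq p_t(0)=\Theta(t)/\Omega_d$. Second, $p_t(\epsilon)\geq(4\pi t)^{-d/2}e^{-\epsilon^2/4t}$, which is the Cheeger-Yau bound for nonnegative Ricci curvature \cite{CY}. Third, for each fixed $\tau>0$,
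\begin{equation}
I_\tau\equiv\int_0^\tau p_s(\epsilon)\,ds=\frac{1+o(1)}{\eta\,\Omega_d}\qquad(\epsilon\to0).\label{coulomb}
\end{equation}
This is the Coulomb singularity $\mathcal G_\epsilon\simeq\epsilon^{2-d}/((d-2)\Omega_{d-1})$. It comes entirely from small $s$, because $p_s$ is bounded when $s$ stays away from zero.

\emph{The uniform bound.} Monotonicity of $D_\epsilon/t$ and Eq.~(\ref{conv}) imply, for $\tau<t$,
\begin{equation}
t\,p_t(0)\geq(1-\tau/t)\,D_\epsilon(t)\,I_\tau .\label{upper}
\end{equation}
If $t\geq\epsilon^2$, take $\tau=\epsilon^2/2$. The Cheeger-Yau bound gives $I_\tau\geq c\,\epsilon^{2-d}$, so $D_\epsilon\leq C\epsilon^{d-2}t\,p_t(0)$. If $t<\epsilon^2$, Eq.~(\ref{crude}) and $d\geq3$ give
\begin{equation}
D_\epsilon\leq C\epsilon/\sqrt t\leq C(\epsilon/\sqrt t)^{d-2}\leq C\epsilon^{d-2}t\,p_t(0).
\end{equation}
This proves the inequality in Eq.~(\ref{key}).

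\emph{The limit.} In Eq.~(\ref{upper}) send $\epsilon\to0$ and then $\tau\to0$. By Eq.~(\ref{coulomb}), $\limsup D_\epsilon/\eta\leq t\Theta$. For the opposite inequality, evaluate Eq.~(\ref{conv}) at time $t+\tau$ and split the integral at $s=\tau$:
\begin{equation}
(t+\tau)\,p_{t+\tau}(\epsilon)\leq(1+\tau/t)\,D_\epsilon(t)\,I_\tau+p_\tau(0)\int_0^tD_\epsilon(s)\,ds .
\end{equation}
The last term is $O(\epsilon)$ by Eq.~(\ref{crude}). Hence $\liminf D_\epsilon/\eta\geq t\,\Theta(t+\tau)$, and $\tau\to0$ completes the proof of Eq.~(\ref{key}). Applying the continuity theorem for Laplace transforms to Eq.~(\ref{mono}) then gives $(m_n^2-\bar m_n^2)/\eta\to N_n$.

\emph{The effective action.} The local heat expansion \cite{Vass} and the spectral gaps of $\Delta_1$ and $\Delta_2$ give Eq.~(\ref{split}) with $|r(t)|\leq Ct^{d/2}e^{-ct}$. Integrating Eq.~(\ref{identity}) yields Eq.~(\ref{Gamma}), with
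\begin{equation}
c_j=\frac12\int_\delta^\infty D_\epsilon\,e^{-t}\,t^{j-d/2-1}dt,\qquad\mathcal R_\epsilon=\frac12\int_\delta^\infty\frac{dt}t\,D_\epsilon\,r .
\end{equation}
For $2j>d+1$, Eq.~(\ref{crude}) shows that $c_j=O(\epsilon)$ uniformly in $\delta$. The integrand of $\mathcal R_\epsilon/\eta$ is bounded by $C|r|\Theta$, which is integrable because $\Theta\leq C(1+t^{-d/2})$. Dominated convergence proves Eq.~(\ref{rem}).

\emph{The thermal sum.} A field of lowest energy $\omega$ with $\mathsf n$ polarizations has character $\mathsf n\,q^\omega/(1-q)^{d-1}$. The scalar and the Proca field both have $\omega=d$. For the massless graviton the gauge modes are subtracted. This gives Eqs.~(\ref{zKR})--(\ref{zGR}), and hence
\begin{equation}
z_{\KR}-z_{\bulk}-z_{\GR}=-\frac{\mathcal NB(\beta)}{(1-q)^{d-1}},\qquad B(\beta)=\sum_n\big(q^{n+d-1}-q^{\omega_n}\big).
\end{equation}
Since $\omega_n=\frac{d-1}2+\nu_n$, the Laplace representation of $e^{-\beta\nu}$ in the variable $\nu^2$ gives
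\begin{equation}
B(\beta)=q^{(d-1)/2}\int_0^\infty\frac{\beta\,dt}{\sqrt{4\pi t^3}}\,e^{-\beta^2/4t-(d-1)^2t/4}\,D_\epsilon(t).
\end{equation}
Replace $D_\epsilon$ by $t\Theta$ and use $N_n=\frac{2n+d-1}{d-1}\binom{n+d-2}n$. The right side becomes
\begin{equation}
\beta\sum_n\frac{N_n\,q^{n+d-1}}{2n+d-1}=\frac\beta{(d-1)(e^\beta-1)^{d-1}} .
\end{equation}
The integration kernel is positive. By Eq.~(\ref{key}), $B/\eta$ is therefore bounded by $C$ times this expression for all $\beta$, and converges to it. Summing over $k$ proves Eq.~(\ref{thermal}). It also shows that the left side of that equation is $O(\eta\beta^{3-2d})$ uniformly in $\beta$. Finally, $\beta^{d-1}z_{\GR}(\beta)$ differs from $\mathcal N-(d-1)=d(d-3)/2$ by at most $C\beta$. These two estimates give Eq.~(\ref{count}).

\section{Estimates for the Interaction Vertices}

In this section $s=\sin\theta$, and the constants may depend on the KK levels and on the vertex.

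\emph{Profiles.} The Dirichlet heat kernel is bounded by that of the whole sphere, and $m_n^2$ is bounded. Applying the kernel at $t=1$ to $u_n$ gives $|u_n|\leq C$, so $|g_n|\leq Cs^{d-1}$. From $f_n=m_n\int_0^\theta g_n$ we get $|f_n|\leq Cm_n\theta^d$, and also $f_n=f_n(\theta_B)+O(s^d)$ for $\theta\geq\pi/2$. Integrating $u_n'=-m_na^{d-1}f_n$ up to the brane gives
\begin{equation}
u_n(\pi/2)=m_nf_n(\theta_B)\int_{\pi/2}^{\theta_B}a^{d-1}d\theta+O(1).
\end{equation}
The integral is at least $c\,\epsilon^{2-d}$, so $|m_nf_n(\theta_B)|\leq C\epsilon^{d-2}$. Hence $|m_nf_n|\leq Cs^{d-2}$ on the whole interval.

Now use $\mu_nk_n=-m_nf_n-(d-2)Hg_n$, $g_n'=-m_nf_n-(d-1)Hg_n$ and Eq.~(\ref{ladder}). Since $m_n^2>d$ for $n\geq1$, we obtain
\begin{equation}
|g_n|\leq Cs^{d-1},\qquad|k_n|,\ |g_n'|,\ |m_0f_0|,\ |f_{n\geq1}|\leq Cs^{d-2},\qquad|k_n'|\leq Cs^{d-3},\qquad|f_0|,\ |f_0'|\leq Cm_0\theta^{d-1}.\label{profiles}
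\end{equation}
The profile $k_*$ obeys the same bounds as $k_n$.

The regular solution of Eq.~(\ref{sphere}) depends continuously on $m_n^2$, which tends to $\bar m_n^2$. The bound $|u_n|\leq C$ ensures that its normalization converges too. With the sign choice $u_n(0)>0$, every profile other than $f_0$ therefore converges pointwise, together with its derivative, to its brane-free counterpart. In addition $m_0f_0\to0$.

\emph{Vertices containing $[E]$.} By Eq.~(\ref{E}), each term in the expansion of $E$ contains either a factor $g_n$, coming from $Ph$, $A$ or $Q^\dagger\sigma$, or the factor $H$ times at least two scalar profiles. These are bounded by $Cs^{d-1}$ and $Cs^{2d-5}$ respectively. For $d\geq3$ both are at most $Cs^{(d-1)/2}$, so the two factors of $E$ compensate the measure $s^{1-d}$. All further legs are bounded, and each light leg supplies a factor $m_0$. With $l$ light legs the overlap integrand is thus at most $Cm_0^l$. Statement (ii) follows for these vertices, and statement (i) follows by dominated convergence.

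\emph{The remaining vertices.} The other terms in Eq.~(\ref{exact}) contain neither $\partial_\theta$ nor $H$. The ghost vertices come from projecting Eq.~(\ref{gauge}) on the modes and inserting the result in Eq.~(\ref{gf}). A vector antighost then carries the profile $f_n$ or $m_ng_n$, and a scalar antighost carries $g_n$, $m_nf_n$ or $\mu_nk_n$. In Eq.~(\ref{gauge}), $\partial_\theta$ and $H$ occur only in $P\xi$, $P^\dagger\chi$, $Q\chi$, $\chi\gamma'$, $\chi\sigma'$ and $(\chi A)'$.

By Eq.~(\ref{profiles}), each of these expressions costs at most $Cs^{d-2}$ per non-light leg and $Cm_0\theta^{d-1}$ per light leg. A vertex with $p\geq3$ legs, of which $l$ are light, therefore has an integrand bounded by
\begin{equation}
C\,s^{\,1-d+(p-l)(d-2)}\,\big(m_0\theta^{d-1}\big)^l .
\end{equation}
For $l=0$ the exponent of $s$ is at least $2d-5>0$, and dominated convergence gives (i). For $l\geq1$ the integral is
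\begin{equation}
O(m_0^l)\ \ \text{if }p-l\geq2,\qquad O\big(m_0^{p-1}|\ln\epsilon|\big)\ \ \text{if }p-l=1,\qquad O\big(m_0^p\epsilon^{2-d}\big)\ \ \text{if }l=p .
\end{equation}
Since $m_0^2\simeq\eta\propto\epsilon^{d-2}$ and $p\geq3$, all three are $O(m_0)$. This proves (ii).

\section{Comparison with Randall-Sundrum II}

In RS II the slices are flat, $a=1/y$ and the bulk is the region $y>1$. The derivation of the action goes through with $H'=a^2=H^2$, which removes $U$ and sets $\mu=m$. In the gauge (\ref{gf}), at Euclidean momentum $p$, the radial operators are $P^\dagger P+p^2$ on $(h,\xi)$, $PP^\dagger+p^2$ on $(A,\chi)$ and $QQ^\dagger+p^2$ on $\sigma$. Their decaying solutions are
\begin{equation}
f=y^{d/2}K_{d/2}(py),\qquad g=y^{d/2}K_{d/2-1}(py),\qquad k=y^{d/2}K_{d/2-2}(py).
\end{equation}
By the Gel'fand-Yaglom formula \cite{Dunne}, the ratio of determinants with and without the brane is the ratio of the boundary conditions evaluated on these solutions, up to a $p$-independent factor.

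On the brane the conditions are $Pf=0$, $g=0$ and $Q^\dagger k=0$. They evaluate to $pK_{d/2-1}(p)$, $K_{d/2-1}(p)$ and $pK_{d/2-1}(p)$, up to sign. Without the brane we take Wronskians with the solutions that behave as $y^d$, $y^{d-1}$ and $y^{d-2}$ at $y=0$. These are proportional to $p^{-d/2}$, $p^{1-d/2}$ and $p^{2-d/2}$. The three ratios are thus $p^2W$, $W$ and $W$, where $W(p)=p^{d/2-1}K_{d/2-1}(p)$.

Counting ghosts negatively, the three sectors have $d(d-3)/2$, $d-2$ and $1$ components. Per unit brane volume, and up to a constant,
\begin{equation}
\Gamma_{\text{RS}}-\Gamma_{\bulk}=\frac12\int\frac{d^dp}{(2\pi)^d}\left(\frac{d(d-3)}2\ln p^2+\mathcal N\ln W(p)\right).\label{RSdet}
\end{equation}

In the KR theory, a fixed proper momentum $p$ on the brane corresponds to $\Delta\simeq p^2/\epsilon^2$. The quantity $\epsilon^{d-2}\mathcal G_\epsilon(p^2/\epsilon^2)$ is the Green function at unit distance on a sphere of radius $1/\epsilon$. It converges to the flat Green function $(2\pi)^{-d/2}W(p)$. Traceless tensors have $\mathcal N$ more components than vectors, so the last factor of Eq.~(\ref{main}) gives the second term of Eq.~(\ref{RSdet}), while $Z_{\GR}$ gives the first. The two determinants agree at every $p>0$, with no additional vector.

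\end{document}
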